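\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dif}{\mathsf{d}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On Alexandrov's problem and spherical convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex body is determined by its Gauss curvature measure in Euclidean space (up to dilation) by a theorem of Alexandrov, and in hyperbolic space by a theorem of Bertrand and Castillon. In spherical space the underlying comparison principle is false. We prove that uniqueness still holds there, in every dimension and without regularity assumptions, for bodies in the open hemisphere centered at the base point. The hemisphere cannot be enlarged. We also characterize the curvature measures of symmetric bodies.
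\end{abstract}

\maketitle

\section{Introduction}\label{sec_1}
Let $P$ be a convex body in $\R^n$, $\Hy^n$ or $\Sp^n$, where $n\geq2$, and let $o$ be a point in its interior. Each unit vector $\xi\in\Sp^{n-1}$ at $o$ defines a ray, which meets $\pa P$ at some distance $r_P(\xi)$. The \emph{curvature measure} $\mu_P$ is the Gauss curvature of $\pa P$, transported to $\Sp^{n-1}$ along these rays:
\begin{itemize}
\item if $\pa P$ is smooth, $\mu_P(E)$ is the integral of the product of the principal curvatures over the part of $\pa P$ seen in the directions $E$;
\item if $P$ is a polytope, $\mu_P$ has an atom in the direction of each vertex, whose mass is the exterior solid angle at that vertex.
\end{itemize}
The general definition is recalled in \S\ref{sec_2}. We write $|\mu|$ for the total mass of a measure and $|\omega|$ for the area of a set $\omega\subset\Sp^{n-1}$.

\emph{Alexandrov's problem} asks which measures arise in this way, and whether $\mu_P$ determines $P$. In two of the three geometries, the answer involves the condition
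\begin{equation}\label{eqn_alexandrov}
\mu(\Sp^{n-1}\setminus\omega)>|\omega^*|\quad\text{for every nonempty closed convex set }\omega\subsetneq\Sp^{n-1},
\end{equation}
where $\omega^*$ is the set of points at distance at least $\frac\pi2$ from $\omega$.

\begin{theorem*}[\cite{Alexandrov}, \cite{Bertrand-Castillon}]
Let $\mu$ be a finite Borel measure on $\Sp^{n-1}$. It is the curvature measure of a convex body in $\R^n$ if and only if it satisfies \eqref{eqn_alexandrov} and $|\mu|=|\Sp^{n-1}|$, and the body is then unique up to dilation about $o$. It is the curvature measure of a convex body in $\Hy^n$ if and only if it satisfies \eqref{eqn_alexandrov}, $|\mu|>|\Sp^{n-1}|$, and all its atoms have mass less than $\frac12|\Sp^{n-1}|$. The body is then unique.
\end{theorem*}

Proofs of the Euclidean statement by optimal transport are given in \cite{Oliker,Bertrand}.

In these two geometries, enlarging a body never decreases its total curvature. In $\Sp^n$ it always does, and this rules out a direct comparison argument. For a smooth body, the function $u=\log\cot\frac{r_P}2$ and the density $f$ of $\mu_P$ are related by
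\begin{equation}\label{eqn_MA}
\det\big(\nabla^2u+\tanh u\,(I+\nabla u\otimes\nabla u)\big)=f\,(1+|\nabla u|^2)^{n/2}.
\end{equation}
The linearization at a ball of radius $r$ is a multiple of $\Delta+(n-1)\sin^2r$, whose zeroth order term has the wrong sign for the maximum principle. We know of no earlier uniqueness theorem for the spherical problem, even for polytopes. (The problem studied in \cite{Guang-Li-Wang}, where the Gauss curvature is prescribed by a function on the ambient sphere, is a different one.) Our main result is such a theorem. Let $\PP$ be the set of convex bodies in $\Sp^n$ which contain $o$ in their interior and lie in the open hemisphere centered at $o$.

\begin{theorem}\label{thm_main}
If $P,Q\in\PP$ and $\mu_P=\mu_Q$, then $P=Q$.
\end{theorem}

Thus a polytope in $\PP$ is determined by the directions of its vertices and their exterior angles. By duality, it is also determined by the areas of its facets and the directions of the perpendiculars from $o$ to them, which is a spherical version of Minkowski's uniqueness theorem. Also, \eqref{eqn_MA} has at most one positive smooth solution for which the matrix on the left is positive definite. Theorem \ref{thm_main} becomes false if the hemisphere is replaced by any larger ball (Remark \ref{remark_sharp}).

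Uniqueness leads to a complete solution of the problem for symmetric measures, and in particular for even ones, which correspond to $G=\{\pm I\}$ below.

\begin{theorem}\label{thm_existence}
Let $G\subset\mathrm{O}(n)$ be a finite group fixing no nonzero vector, and let $\mu$ be a $G$-invariant finite Borel measure on $\Sp^{n-1}$. Then $\mu=\mu_P$ for some $P\in\PP$ if and only if $|\mu|<|\Sp^{n-1}|$ and $\mu$ is not concentrated on a great subsphere. The body $P$ is unique and $G$-invariant.
\end{theorem}

We do not characterize the curvature measures without symmetry. We do show that they form a nonconvex set, so that no system of linear inequalities such as \eqref{eqn_alexandrov} can describe them (Remark \ref{remark_nonconvex}).

The same wrong sign occurs in Nie's work \cite{Nie} on spherical circle patterns, which suggests looking for a change of variables. Nie writes the closed $1$-form of Bobenko and Springborn \cite{Bobenko-Springborn} in terms of the geodesic curvatures $k=\cot r$. He then uses two monotonicity properties to show that its primitive becomes convex after a change of variables. For $n=2$, the form $\int\dif u\,\dif\mu_P$ is essentially a sum of Nie's forms (Remark \ref{remark_Nie}). Reading $\cot r_P$ as a support function, we integrate this form in every dimension, and we find that both monotonicity properties persist. The primitive is neither convex nor concave. However, a change of variables identifies its second variation with that of a Euclidean volume, and this makes it strictly concave along a hyperplane. We estimate that second variation by Reilly's method, as in Kolesnikov and Milman's proof \cite{Kolesnikov-Milman} of Colesanti's inequality \cite{Colesanti}. For smooth bodies the estimate is closely related to the weighted Reilly formula and Minkowski inequality of Qiu and Xia \cite{Qiu-Xia,Xia}. Global uniqueness then follows from a nonlinear version of Courant's nodal domain argument.

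\section{Convex bodies in the hemisphere}\label{sec_2}
Write points of $\Sp^n$ as $(x_0,y)\in\R\times\R^n$, with $o=(1,0)$. We use two charts on the hemisphere $\{x_0>0\}$: the orthogonal projection $y$, with values in the open unit ball $B$, and the central projection $x=y/x_0$, with values in $\R^n$. They are related by
$$
x=Ry,\qquad \dif x=R^{n+2}\dif y,\qquad\text{where }R:=\frac1{x_0}=(1-|y|^2)^{-1/2}=(1+|x|^2)^{1/2}.
$$

An \emph{outer normal} of a convex body $P\subset\Sp^n$ at $p\in\pa P$ is a point $N\in\Sp^n$ with $\langle N,p\rangle=0$ and $\langle N,\cdot\rangle\leq0$ on $P$. For a Borel set $E\subset\Sp^{n-1}$, the number $\mu_P(E)$ is defined as the $(n-1)$-dimensional Hausdorff measure of the set of outer normals at the points $(\cos r_P(\xi),\xi\sin r_P(\xi))$, $\xi\in E$.

For $P\in\PP$, the central projection of $P$ is a convex body in $\R^n$ with radial function $\tan r_P$. Let $K_P$ be its polar body. The support function of $K_P$ is
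$$
k_P:=\cot r_P,
$$
and $P\mapsto K_P$ is a bijection from $\PP$ onto the set of convex bodies in $\R^n$ with $0$ in their interior. We give $\PP$ the topology of Hausdorff convergence of $K_P$. Let $\hat K_P\in\PP$ be the body whose central projection is $K_P$.

A unit vector $(-x_0,y)$ is an outer normal of $P$ at the boundary point in direction $\xi$ exactly when $x_0>0$, $x=y/x_0\in K_P$ and $\langle x,\xi\rangle=k_P(\xi)$. Hence $\mu_P(E)$ is the spherical area of the part of $\pa\hat K_P$ over which $K_P$ has an outer normal in $E$.

Let $\rho$ be the radial function of $K_P$. For almost every $v\in\Sp^{n-1}$, the body $K_P$ has a unique outer unit normal $\nu=\nu(v)$ at $\rho(v)v$. We refer to \cite{Schneider} for this and other standard facts about Euclidean convex bodies.

\begin{lemma}\label{lemma_measure}
For $P\in\PP$ and any bounded Borel function $\eta$ on $\Sp^{n-1}$, we have
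\begin{equation}\label{eqn_measure}
\int\eta\,\dif\mu_P=\int_{\pa K_P}\eta(\nu)\,\frac{\sqrt{1+k_P(\nu)^2}}{R^{n}}\,\dif A
=\int_{\Sp^{n-1}}\eta(\nu)\,\frac{\sqrt{1+k_P(\nu)^2}}{k_P(\nu)}\,\frac{\rho^n}{(1+\rho^2)^{n/2}}\,\dif v.
\end{equation}
Moreover, $\mu_P$ depends weakly continuously on $P$, is not concentrated on a great subsphere, and
\begin{equation}\label{eqn_support}
K_P=\{x\mid\langle x,\xi\rangle\leq k_P(\xi)\text{ for all }\xi\in\supp\mu_P\}.
\end{equation}
\end{lemma}
\begin{proof}
The affine subspace $\{(1,x)\mid\langle x,\xi\rangle=k\}$ of $\R^{n+1}$ has distance $\sqrt{1+k^2}$ from the origin. So its radial projection to $\Sp^n$ has Jacobian $\sqrt{1+k^2}\,R^{-n}$, which gives the first equality. The second follows from $k_P(\nu)\dif A=\rho^n\dif v$.

If $P_j\to P$, then $\rho_j\to\rho$ and $k_{P_j}\to k_P$ uniformly and $\nu_j\to\nu$ almost everywhere. This gives weak continuity. By \eqref{eqn_measure}, $\nu(v)\in\supp\mu_P$ for almost every $v$. The two convex sets in \eqref{eqn_support} therefore have the same radial function almost everywhere, and so coincide. As $K_P$ contains no line, $\supp\mu_P$ lies in no great subsphere.
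\end{proof}

Applied to a smooth body with $k_P=\sinh u$, formula \eqref{eqn_measure} gives \eqref{eqn_MA}. The next lemma is the first of the two monotonicity properties. It plays the role of the monotonicity of the area of a bigon in \cite[\S3]{Nie}.

\begin{lemma}\label{lemma_total}
For $P,Q\in\PP$ we have $|\mu_P|<|\Sp^{n-1}|$, and $K_Q\subsetneq K_P$ implies $|\mu_Q|<|\mu_P|$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a uniformly distributed random great circle in $\Sp^n$. Crofton's formula \cite{Santalo} says that a Borel set $Z\subset\pa\hat K_P$ has area
\begin{equation}\label{eqn_crofton}
\tfrac12|\Sp^{n-1}|\cdot\mathbb{E}\,\#(\gamma\cap Z).
\end{equation}
Almost surely, $\gamma$ meets $\pa\hat K_P$ in $0$ or $2$ points. So $|\mu_P|/|\Sp^{n-1}|$ is the probability that $\gamma$ meets $\hat K_P$. In the chart $x$, great circles are lines. A nonempty open set of lines misses $K_P$, and if $K_Q\subsetneq K_P$, a nonempty open set of lines meets $K_P$ and misses $K_Q$.
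\end{proof}

\begin{remark}\label{remark_sharp}
The hemisphere in Theorem \ref{thm_main} is optimal. Split $\R^{n+1}=\R e\oplus\R e'\oplus\R^{n-1}$ orthogonally, with $e,e'$ unit vectors, and put $c(t)=e\cos t+e'\sin t$. Let $\xi_1,\dots,\xi_n\in\Sp^{n-2}$ be the vertices of a regular simplex, and let $S\subset\Sp^n$ be the simplex with vertices $c(\frac{3\pi}4)$ and $p_i=(e+\xi_i)/\sqrt2$. Take $c(t)$ as the base point, with $t$ close to $\frac\pi2$, and identify its tangent space with $\R\times\R^{n-1}$ using $c'(t)$. The first vertex is seen in the direction $(1,0)$, and $p_i$ is seen in the direction of $(-\sin t,\xi_i)$. So the base points $c(\frac\pi2-\delta)$ and $c(\frac\pi2+\delta)$ give the same curvature measure. In the first case $S$ lies in the open hemisphere about the base point. In the second it does not, but it lies in the ball of radius $\frac\pi2+\delta$.
\end{remark}

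\section{A saddle function on the space of convex bodies}\label{sec_3}
Let $u$ be a positive continuous function on $\Sp^{n-1}$. We consider the following objects:
\begin{itemize}[leftmargin=2cm]
\item[$U_\xi(y)$] $:=\arsinh\langle x,\xi\rangle$, a smooth function of $y\in B$ and $\xi\in\Sp^{n-1}$;
\item[{$K[u]$}] the convex body $\{x\in\R^n\mid\langle x,\xi\rangle\leq\sinh u(\xi)\text{ for all }\xi\}$;
\item[{$\Omega[u]$}] the same body in the chart $y$, namely $\{y\in B\mid U_\xi(y)\leq u(\xi)\text{ for all }\xi\}$;
\item[$\Phi(u)$] $:=\int_{K[u]}R^{-n}\dif x=\int_{\Omega[u]}R^2\,\dif y$;
\item[$u_P$] $:=\arsinh k_P=\log\cot\frac{r_P}2$ for $P\in\PP$, so that $K[u_P]=K_P$.
\end{itemize}
The function $\Phi$ is continuous for the uniform norm. Our first lemma says that the $1$-form $\int\dif u\,\dif\mu_P$ is closed, with primitive $\Phi$. The proof is the usual one for Wulff shapes (cf.\ \cite{HLYZ}).

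\begin{lemma}\label{lemma_closed}
For $P\in\PP$ and any continuous function $\eta$ on $\Sp^{n-1}$, we have
$$
\frac{\dif}{\dif t}\Big|_{t=0}\Phi(u_P+t\eta)=\int\eta\,\dif\mu_P.
$$
\end{lemma}
\begin{proof}
The radial function $\rho_t$ of $K[u_P+t\eta]$ is given by
$$
\frac1{\rho_t(v)}=\max_\xi\frac{\langle v,\xi\rangle}{\sinh(u_P(\xi)+t\eta(\xi))}.
$$
It is Lipschitz in $t$ near $0$, uniformly in $v$. For almost every $v$, the maximum at $t=0$ is attained only at $\xi=\nu(v)$. For such $v$, the derivative of $\log\rho_t(v)$ at $t=0$ exists and equals $\eta(\nu)\coth u_P(\nu)$. Now differentiate
$$
\Phi(u_P+t\eta)=\int_{\Sp^{n-1}}\int_0^{\rho_t(v)}\frac{s^{n-1}\dif s}{(1+s^2)^{n/2}}\,\dif v
$$
by dominated convergence. Since $\coth u_P=\sqrt{1+k_P^2}/k_P$, the result is the last integral in \eqref{eqn_measure}.
\end{proof}

\begin{remark}\label{remark_Nie}
Let $n=2$, and let $P$ be a polygon whose vertices $p_i$ move on fixed rays from $o$, with angles $\pi-\theta_i$ between consecutive rays. The disks centered at $p_i$ and $p_{i+1}$ whose boundaries pass through $o$ meet in a bigon of angle $\theta_i$. Nie's form on this bigon is $\omega_{\theta_i}=\ell\,\dif k_i+\ell'\dif k_{i+1}$, where $\ell,\ell'$ are the lengths of its sides. It equals $2\beta\,\dif u_i+2\beta'\dif u_{i+1}$, where $\beta,\beta'$ are the angles of the triangle $op_ip_{i+1}$ at $p_i,p_{i+1}$. Hence
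$$
\dif\Phi=\pi\sum_i\dif u_i-\frac12\sum_i\omega_{\theta_i}.
$$
Nie obtains convexity by passing to the variables $\log k_i$, which multiplies the prescribed quantities by $\cos r_i$. In Alexandrov's problem these quantities are given, so we keep $u$ and change variables in a different way below.
\end{remark}

The second monotonicity property corresponds to the sign of the mixed derivative in \cite[\S3]{Nie}.

\begin{lemma}\label{lemma_lattice}
We have $\Phi(u)+\Phi(u')\leq\Phi(\max(u,u'))+\Phi(\min(u,u'))$.
\end{lemma}
\begin{proof}
The body $K[\max(u,u')]$ contains $K[u]\cup K[u']$, and $K[\min(u,u')]=K[u]\cap K[u']$.
\end{proof}

To take second derivatives, we smooth the bodies $\Omega[u]$. Let $\psi$ be the smooth function on $\R$ which vanishes on $(-\infty,0]$ and has $\psi'(s)=e^{s-1/s}$ for $s>0$. Note that $\psi''\geq\psi'\geq0$. For $0<\eps\leq1$, put
$$
W_u(y):=\int_{\Sp^{n-1}}\psi\big(U_\xi(y)-u(\xi)\big)\dif\xi,\qquad
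\Omega_\eps[u]:=\{W_u\leq\eps\},\qquad
\Phi_\eps(u):=\int_{\Omega_\eps[u]}R^2\,\dif y.
$$
The function $W_u$ is smooth on $B$, although $u$ is only continuous. Its zero set is $\Omega[u]$.

For the rest of this section, assume that $u_0\leq u\leq u_1$ for two positive numbers $u_0,u_1$. The letters $c,C$ denote positive constants which depend only on $n,u_0,u_1$. In particular they do not depend on $\eps$. We write $W=W_u$ and $\Omega=\Omega_\eps[u]$. Inside integrals, $\psi'$ and $\psi''$ are evaluated at $U_\xi(y)-u(\xi)$.

\begin{lemma}\label{lemma_smooth}
The set $\Omega$ is star-shaped with a smooth radial function, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{item_radii} $\Omega$ contains the ball $\{|y|\leq\tanh u_0\}$, and $R\leq C$ on $\Omega$.
\item\label{item_sigma} The measure $\dif\sigma:=\psi'\,|\nabla W|^{-1}\dif A\,\dif\xi$ on $\pa\Omega\times\Sp^{n-1}$ has total mass at most $C$, and its projection to $\pa\Omega$ is at most $C\,\dif A$.
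\item\label{item_trace} For every smooth vector field $Y$ on $\Omega$, there is $b\in\R^n$ with $\int|Y-b|^2\dif\sigma\leq C\int_\Omega|DY|^2$.
\item\label{item_spread} For every unit vector $e\in\R^n$, we have $\int\langle e,\xi\rangle^2\dif\sigma\geq c$.
\end{enumerate}
Furthermore, $\Phi_\eps(u)$ decreases to $\Phi(u)$ as $\eps\to0$. The function $\Phi_\eps$ is smooth on finite-dimensional affine families of positive functions, and its derivative at $u$ in the direction $\eta$ is $\int R^2\eta\,\dif\sigma$.
\end{lemma}
\begin{proof}
If $|y|\leq\tanh u_0$, then $U_\xi(y)\leq u_0$ for all $\xi$, so $W(y)=0$. Also $W(y)\geq\int\psi(U_\xi(y)-u_1)\dif\xi$, and the right side is a function of $|y|$ which tends to infinity as $|y|\to1$. This proves \ref{item_radii}, and the convergence of $\Phi_\eps(u)$ follows.

A direct computation gives $\langle y,\nabla U_\xi\rangle=R^2\tanh U_\xi$. Wherever $\psi'\neq0$, we have $U_\xi>u_0$. So $W$ is nondecreasing along rays. On $\pa\Omega$, the function $m:=\int\psi'\dif\xi$ is positive and
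$$
m\tanh u_0\leq\langle y,\nabla W\rangle\leq|\nabla W|\leq Cm.
$$
By the implicit function theorem, the radial function of $\Omega$ is smooth, and it depends smoothly on $u$ in finite-dimensional families. Changing $u$ to $u+t\eta$ moves $\pa\Omega$ with normal velocity $|\nabla W|^{-1}\int\psi'\eta\,\dif\xi$. This gives the derivative of $\Phi_\eps$.

The displayed inequalities also show that the outer unit normal $N$ of $\Omega$ satisfies $\langle y,N\rangle\geq c$. So the radial function has Lipschitz constant at most $C$, and $\Omega$ is the image of the closed unit ball under a $C$-bi-Lipschitz map. Together with $m\leq C|\nabla W|$, this proves \ref{item_sigma}. Then \ref{item_trace} follows from the Poincar\'e and trace inequalities on the ball.

For \ref{item_spread}, let $X$ be the vector field on $B$ which becomes the constant field $e$ in the chart $x$. Then $\langle X,\nabla U_\xi\rangle=\langle e,\xi\rangle/\cosh U_\xi$. Let $\Omega'$ be the image of $\Omega$ in the chart $x$, with outer unit normal $N'$. We get
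$$
\int|\langle e,\xi\rangle|\,\dif\sigma\geq\int_{\pa\Omega}|\langle X,N\rangle|\,\dif A=\int_{\pa\Omega'}R^{-n-2}|\langle e,N'\rangle|\,\dif A\geq c.
$$
The last step holds because $R\leq C$ and every line parallel to $e$ through the ball $\{|x|\leq\sinh u_0\}$ meets $\pa\Omega'$. Now apply the Cauchy--Schwarz inequality and \ref{item_sigma}.
\end{proof}

We also need two identities for $U=U_\xi$. For $Y\in\R^n$, write $YU$ and $YR$ for the directional derivatives at $y$, and put
$$
\|Y\|^2:=R^2|Y|^2+R^4\langle y,Y\rangle^2\ \geq\ |Y|^2.
$$
This is the Klein metric on $B$, and $U_\xi$ is the signed hyperbolic distance to the hyperplane $\xi^\perp$.

\begin{lemma}\label{lemma_identities}
For $Y\in\R^n$ and $\eta\in\R$, we have
\begin{gather}
D^2U(Y,Y)=2\,YU\,\frac{YR}R+\big(\|Y\|^2-(YU)^2\big)\tanh U,\label{eqn_hessU}\\
\|Y\|^2-(YU)^2+(YU-R\eta)^2=\Big\|Y-\frac{\eta\,\xi}{\cosh U}\Big\|^2.\label{eqn_square}
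\end{gather}
\end{lemma}
\begin{proof}
We have $YR=R^3\langle y,Y\rangle$ and $D^2R(Y,Y)=R^3|Y|^2+3R^5\langle y,Y\rangle^2$. So the function $g:=\sinh U=R\langle y,\xi\rangle$ satisfies
$$
Yg=R\langle Y,\xi\rangle+R^3\langle y,\xi\rangle\langle y,Y\rangle,\qquad D^2g(Y,Y)=2\,Yg\,\frac{YR}R+g\,\|Y\|^2.
$$
Substituting $Yg=\cosh U\cdot YU$ and $D^2g(Y,Y)=\cosh U\cdot D^2U(Y,Y)+\sinh U\cdot(YU)^2$ into the second formula gives \eqref{eqn_hessU}. By the first formula, the inner product of $Y$ and $\xi$ for the norm $\|\cdot\|$ is $R\cosh U\cdot YU$. Also $\|\xi\|=R\cosh U$. Expanding the right side of \eqref{eqn_square} now gives the left side.
\end{proof}

The following estimate is the core of the paper.

\begin{proposition}\label{prop_concave}
If a continuous function $\eta$ on $\Sp^{n-1}$ satisfies $\int R\,\eta\,\dif\sigma=0$, then
$$
\frac{\dif^2}{\dif t^2}\Big|_{t=0}\Phi_\eps(u+t\eta)\leq-c\int\eta^2\dif\sigma.
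$$
\end{proposition}
\begin{proof}
\emph{Step 1: a change of variables.} We replace the parameter $t$ by $\tau R(y)$, which depends on the point. Put
$$
\widetilde W(\tau,y):=\int\psi\big(U_\xi(y)-u(\xi)-\tau R(y)\eta(\xi)\big)\dif\xi.
$$
For small $\tau$, the equation $\widetilde W(\tau,\cdot)=\eps$ defines a smooth hypersurface near $\pa\Omega$, which bounds a star-shaped domain $\widetilde\Omega_\tau$. We claim that
\begin{equation}\label{eqn_change}
\frac{\dif^2}{\dif t^2}\Big|_{t=0}\Phi_\eps(u+t\eta)=\frac{\dif^2}{\dif\tau^2}\Big|_{\tau=0}\vol(\widetilde\Omega_\tau),
\end{equation}
where $\vol$ is Lebesgue measure in the chart $y$.

Fix a ray from $0$ and view $R$ as a function of the radius. Let $\varrho(t)$ and $\tilde\varrho(\tau)$ be the radial functions of $\Omega_\eps[u+t\eta]$ and $\widetilde\Omega_\tau$ on this ray. Then $\tilde\varrho(\tau)=\varrho\big(\tau R(\tilde\varrho(\tau))\big)$. At $0$, this gives $\tilde\varrho'=R\varrho'$ and $\tilde\varrho''=R^2\varrho''+2RR'\varrho'^2$. Therefore
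$$
\Big(\frac{\tilde\varrho^{\,n}}n\Big)''=R^2\varrho^{n-1}\varrho''+\big(2RR'\varrho^{n-1}+(n-1)R^2\varrho^{n-2}\big)\varrho'^2=\Big(\int_0^{\varrho}R(s)^2s^{n-1}\dif s\Big)''.
$$
Integrating over all rays proves \eqref{eqn_change}.

\emph{Step 2: the second variation of volume.} Consider the Neumann problem
$$
\Delta\zeta=0\ \text{ in }\Omega,\qquad\langle\nabla\zeta,\nabla W\rangle=R\int\psi'\eta\,\dif\xi\ \text{ on }\pa\Omega.
$$
Its compatibility condition is the hypothesis $\int R\,\eta\,\dif\sigma=0$, so it has a solution which is smooth up to the boundary. Put $Y=\nabla\zeta$ and $T_\tau(y)=y+\tau Y(y)$. As $DY$ is symmetric and traceless,
$$
\vol(T_\tau\Omega)=\int_\Omega\det(I+\tau DY)=\vol(\Omega)-\frac{\tau^2}2\int_\Omega|DY|^2+O(\tau^3).
$$
For $y\in\pa\Omega$, put $E:=YU_\xi-R\eta(\xi)$. The boundary condition reads
\begin{equation}\label{eqn_neumann}
\int\psi'E\,\dif\xi=0.
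\end{equation}
The left side is the derivative of $\widetilde W(\tau,T_\tau y)$ at $\tau=0$. Hence $\widetilde W(\tau,T_\tau y)=\eps+\frac{\tau^2}2q(y)+O(\tau^3)$, where
$$
q=\int\Big(\psi''E^2+\psi'\big(D^2U_\xi(Y,Y)-2\eta\,YR\big)\Big)\dif\xi.
$$
So $T_\tau y$ lies at signed distance $\frac{\tau^2}2q/|\nabla W|+O(\tau^3)$ outside $\pa\widetilde\Omega_\tau$. Comparing the volumes of $T_\tau\Omega$ and $\widetilde\Omega_\tau$, we find that both sides of \eqref{eqn_change} equal $-\Lambda$, where
$$
\Lambda:=\int_\Omega|DY|^2+\int_{\pa\Omega}\frac{q}{|\nabla W|}\,\dif A.
$$

\emph{Step 3: positivity.} By \eqref{eqn_hessU},
$$
D^2U_\xi(Y,Y)-2\eta\,YR=2E\,\frac{YR}R+\big(\|Y\|^2-(YU_\xi)^2\big)\tanh U_\xi.
$$
The factor $YR/R$ does not depend on $\xi$, so by \eqref{eqn_neumann} the first term on the right contributes nothing to $q$. Using $\psi''\geq\psi'\tanh U_\xi$, then \eqref{eqn_square}, and finally the fact that $U_\xi>u_0$ wherever $\psi'\neq0$, we obtain
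$$
q\geq\tanh u_0\int\psi'\,|Y-\lambda\xi|^2\dif\xi,\qquad\text{where }\lambda:=\frac{\eta(\xi)}{\cosh U_\xi(y)}.
$$
Thus $\Lambda\geq\int_\Omega|DY|^2+\tanh u_0\int|Y-\lambda\xi|^2\dif\sigma$. With $b$ as in Lemma \ref{lemma_smooth}\,\ref{item_trace}, it follows that
\begin{equation}\label{eqn_b}
\int|b-\lambda\xi|^2\dif\sigma\leq C\Lambda.
\end{equation}
Since $n\geq2$, there is a unit vector $e$ orthogonal to $b$. The distance from $b$ to the line $\R\xi$ is at least $|b|\,|\langle e,\xi\rangle|$. So \eqref{eqn_b} and Lemma \ref{lemma_smooth}\,\ref{item_spread} give $|b|^2\leq C\Lambda$. Returning to \eqref{eqn_b}, we get $\int\lambda^2\dif\sigma\leq C\Lambda$. As $\cosh U_\xi\leq R\leq C$ on $\Omega$, this yields $\int\eta^2\dif\sigma\leq C\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_4}
By Lemma \ref{lemma_closed}, a body with curvature measure $\mu$ gives a critical point of $u\mapsto\Phi(u)-\int u\,\dif\mu$. Given two such bodies, we move from one to the other independently on the two sets where each is larger. Lemma \ref{lemma_lattice} forces a minimum inside the resulting square of parameters, while Proposition \ref{prop_concave} provides a concave direction in every plane.

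\begin{proposition}\label{prop_final}
Let $P,Q\in\PP$ satisfy $\mu_P=\mu_Q=:\mu$. Write $u_Q-u_P=w_+-w_-$, where $w_+,w_-\geq0$ are the positive and negative parts. Then $\int w_+\dif\mu=0$ or $\int w_-\dif\mu=0$.
\end{proposition}
\begin{proof}
Suppose that both integrals are at least $2\kappa$ for some $\kappa>0$. For $(a,b)\in[0,1]^2$, put
$$
u_{a,b}:=u_P+aw_+-bw_-,\qquad F(a,b):=\Phi(u_{a,b})-\int u_{a,b}\,\dif\mu.
$$
Define $F_\eps$ in the same way with $\Phi_\eps$ in place of $\Phi$. Each $u_{a,b}$ lies between $\min(u_P,u_Q)$ and $\max(u_P,u_Q)$. So the constants of \S\ref{sec_3} can be chosen independently of $(a,b)$. Fix $0<\delta\leq\kappa$ and let $H(a,b):=(a-\frac12)^2+(b-\frac12)^2$.

We first show that the continuous function $F+\delta H$ does not attain its minimum on the boundary of the square. The maximum and minimum of $u_{a,b}$ and $u_{0,0}$ are $u_{a,0}$ and $u_{0,b}$. So Lemma \ref{lemma_lattice} gives
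$$
F(a,b)+F(0,0)\leq F(a,0)+F(0,b).
$$
Since $\mu=\mu_P$, Lemma \ref{lemma_closed} then yields
\begin{align*}
F(a,b)-F(0,b)&\leq F(a,0)-F(0,0)=o(a)\quad\text{as }a\to0,\\
F(a,b)-F(a,0)&\leq F(0,b)-F(0,0)=o(b)\quad\text{as }b\to0.
\end{align*}
The function $H$ has derivative $-1$ in the inward direction along each side. Hence no point of the sides $a=0$ and $b=0$ is a minimum of $F+\delta H$. Next, we have $u_{a,b}=u_Q+(1-b)w_--(1-a)w_+$ and $\mu=\mu_Q$. Exchanging $P$ and $Q$ therefore gives the same conclusion for the sides $a=1$ and $b=1$.

Now $F_\eps\geq F$, and $F_\eps\to F$ pointwise as $\eps\to0$. So for some small $\eps$, the smooth function $F_\eps+\delta H$ also attains its minimum at an interior point $(a,b)$. Let $\sigma$ be the measure of Lemma \ref{lemma_smooth} for this $\eps$ and for $u=u_{a,b}$. The vanishing of the gradient gives
$$
\int R^2w_\pm\,\dif\sigma\geq\int w_\pm\,\dif\mu-\delta\geq\kappa.
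$$
By the Cauchy--Schwarz inequality and Lemma \ref{lemma_smooth}\,\ref{item_radii}, \ref{item_sigma}, we get $\int w_\pm^2\,\dif\sigma\geq c\kappa^2$.

Choose a unit vector $(\alpha,\beta)\in\R^2$ such that $\eta:=\alpha w_+-\beta w_-$ satisfies $\int R\,\eta\,\dif\sigma=0$. Since $w_+w_-=0$, we have $\eta^2=\alpha^2w_+^2+\beta^2w_-^2$, so $\int\eta^2\dif\sigma\geq c\kappa^2$. The Hessian of $F_\eps+\delta H$ at $(a,b)$ is positive semidefinite. Evaluating it on $(\alpha,\beta)$ and applying Proposition \ref{prop_concave}, we obtain
$$
-2\delta\leq\frac{\dif^2}{\dif t^2}\Big|_{t=0}\Phi_\eps(u_{a,b}+t\eta)\leq-c\kappa^2.
$$
The constant $c$ depends on neither $\eps$ nor $\delta$. Taking $\delta$ small gives a contradiction.
\end{proof}

We can now prove Theorem \ref{thm_main}. By Proposition \ref{prop_final}, after exchanging $P$ and $Q$ if necessary, we have $\int w_+\dif\mu=0$. As $w_+$ is continuous, this means that $k_Q\leq k_P$ on $\supp\mu_P$. So $K_Q\subset K_P$ by \eqref{eqn_support}. Since $|\mu_Q|=|\mu_P|$, Lemma \ref{lemma_total} shows that $K_Q=K_P$, and hence $Q=P$.\qed

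\section{Proof of Theorem \ref{thm_existence}}\label{sec_5}
Call a finite Borel measure $\mu$ on $\Sp^{n-1}$ \emph{admissible} if $|\mu|<|\Sp^{n-1}|$ and $\mu$ is not concentrated on a great subsphere. Every $\mu_P$ is admissible by Lemmas \ref{lemma_measure} and \ref{lemma_total}. If $\mu_P$ is $G$-invariant, then so is $P$ by Theorem \ref{thm_main}. It remains to prove existence, for which we use Alexandrov's method of invariance of domain.

Since $G$ fixes no nonzero vector, we have $\sum_{g\in G}gz=0$ for every $z\in\R^n$. It follows that every $G$-invariant convex cone in $\R^n$ is a linear subspace.

\begin{lemma}\label{lemma_compact}
Let $P_j\in\PP$ be $G$-invariant, and suppose that $\mu_{P_j}$ converges weakly to an admissible measure $\mu$. Then a subsequence converges to a $G$-invariant body $P\in\PP$ with $\mu_P=\mu$.
\end{lemma}
\begin{proof}
Write $K_j=K_{P_j}$. We first show that these bodies are uniformly bounded. If not, pass to a subsequence such that their diameters tend to infinity and $\hat K_j$ converges to a compact set $Z\subset\{x_0\geq0\}$. The cone over $Z_0:=Z\cap\{x_0=0\}$ is nonzero, convex and $G$-invariant, so it is a subspace $L\neq0$ of $\R^n$. Each unit vector of $L$ is a limit of $x_j/|x_j|$ with $x_j\in K_j$ and $|x_j|\to\infty$. Hence $k_{P_j}\to\infty$ uniformly on compact subsets of $\Sp^{n-1}\setminus L^\perp$.

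If $L=\R^n$, then $K_j$ eventually contains any given ball. By Lemma \ref{lemma_total} and comparison with balls, $|\mu_{P_j}|\to|\Sp^{n-1}|$, which is impossible.

Suppose that $L\neq\R^n$. Let $O$ be an open set with compact closure in $\Sp^{n-1}\setminus L^\perp$, and let $\delta>0$. For large $j$, the part of $\pa\hat K_j$ with normals in $O$ lies in $\{x_0\leq\delta\}$. By \eqref{eqn_crofton} and Fatou's lemma,
$$
\mu(O)\leq\limsup_j\mu_{P_j}(O)\leq|\Sp^{n-1}|\cdot\mathbb{P}\big(\gamma\text{ meets }Z\cap\{x_0\leq\delta\}\big).
$$
As $\delta\to0$, this probability tends to the probability that $\gamma$ meets $Z_0$. The latter is $0$, because $Z_0$ is a great sphere of dimension at most $n-2$. So $\mu$ is concentrated on $L^\perp$, which is again impossible.

Thus a subsequence of $K_j$ converges to a compact convex $G$-invariant set $K$. If $K$ lies in a hyperplane with unit normal $e$, then the surface area measures of $K_j$ converge weakly to a measure concentrated on $\{\pm e\}$. By \eqref{eqn_measure}, $\mu$ is then concentrated on $\{\pm e\}$ as well, contrary to admissibility. So $K$ has interior points. Its centroid is fixed by $G$, hence is $0$. Therefore $K=K_P$ for some $P\in\PP$, and $\mu_P=\mu$ by Lemma \ref{lemma_measure}.
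\end{proof}

Let $\Xi\subset\Sp^{n-1}$ be a finite $G$-invariant set spanning $\R^n$. The convex cone generated by $\Xi$ is then all of $\R^n$. Consider the following subsets of the space of $G$-invariant real functions on $\Xi$:
\begin{itemize}
\item $\mathcal{A}$ consists of the positive functions $k$ for which every $\xi\in\Xi$ is a facet normal of the polytope $\{x\mid\langle x,\xi\rangle\leq k(\xi)\text{ for all }\xi\in\Xi\}$;
\item $\mathcal{B}$ consists of the positive functions with sum less than $|\Sp^{n-1}|$.
\end{itemize}
Both sets are open, $\mathcal{A}$ contains the constant $1$, and $\mathcal{B}$ is convex. Writing the polytope as $K_P$ and taking $\mu_P$ defines a continuous map $\mathcal{A}\to\mathcal{B}$. It is injective by Theorem \ref{thm_main}, so its image is open by invariance of domain. The image is also closed in $\mathcal{B}$, by Lemma \ref{lemma_compact} and \eqref{eqn_support}. Hence the map is onto.

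This proves the theorem for measures with finite support. A general admissible $G$-invariant measure is a weak limit of finitely supported $G$-invariant measures with the same mass, and these are admissible from some index on. Lemma \ref{lemma_compact} now completes the proof.\qed

\begin{remark}\label{remark_nonconvex}
Without symmetry there is a nonlinear obstruction. The outer unit normal of $\hat K_P$ at a point where $K_P$ has normal $\xi$ is $(-\cos r_P(\xi),\xi\sin r_P(\xi))$. The coordinate functions on $\Sp^n$ are eigenfunctions of the Laplacian with eigenvalue $-n$. So the divergence theorem bounds both $\int\cos r_P\,\dif\mu_P$ and $|\int\xi\sin r_P\,\dif\mu_P|$ by $n\vol(\hat K_P)$, where $\vol$ is now the spherical volume. Using $1-\sin r_P\leq\cos r_P$ and the isoperimetric inequality in the hemisphere, we get
$$
\Big|\int\xi\,\dif\mu_P\Big|\leq2n\vol(\hat K_P)\leq C_n\,|\mu_P|^{\frac n{n-1}}.
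$$
By Theorem \ref{thm_main} and invariance of domain, the curvature measures of the polytopes with given vertex directions form an open set of weights. So some $\mu_P$ has $\int\xi\,\dif\mu_P\neq0$. For small $t>0$, the measure $t\mu_P$ violates the inequality above. So does $t\mu_P+(1-t)\mu_Q$ when $Q$ is a ball about $o$ of radius sufficiently close to $\frac\pi2$. Hence $\{\mu_P\mid P\in\PP\}$ is not convex, in contrast with the Euclidean and hyperbolic cases.
\end{remark}

\end{document}
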